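\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{obs}[equation]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par\medskip}
\newcommand{\F}{\mathcal{F}}

\title{Colouring Locally Minor-Free Graphs with Ten Extra Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(t)$ and $h(t)$ be the largest chromatic number and the largest list chromatic number of a $K_t$-minor-free graph. Moore, Postle and Turner proved that an $n$-vertex graph whose balls of radius $c_t\log n$ are $K_t$-minor-free is $13\max\{h(t),\lceil\frac{31}{2}(t-1)\rceil\}$-list-colourable. We prove that, for suitable $c_t$, such a graph is $(g(t)+10)$-colourable and $(h(t)+t)$-list-colourable. Thus the local and global versions of Hadwiger's problem have the same answer up to an absolute additive constant, which cannot be zero. The same holds for every proper minor-closed class. For graphs in the class, both colourings can be found deterministically in $O(\log n)$ rounds of the LOCAL model.
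\end{abstract}

\section{Introduction}

How many colours does a graph with no $K_t$ minor need? Write $g(t)$ for the largest chromatic number of such a graph, and $h(t)$ for the largest list chromatic number. Hadwiger~\cite{Had} conjectured that $g(t)=t-1$, and this is true for $t\le 6$~\cite{RST}. The order of growth was settled in 2026. Norin and Steiner~\cite{NS} proved that $g(t)=O(t)$, and OpenAI~\cite{OAlist} proved that $h(t)=O(t)$. Postle and Wood~\cite{PW} obtained explicit constants, including $h(t)\le 219(t-1)$. In the other direction, Steiner~\cite{Ste} had shown that $h(t)\ge(2-o(1))t$. OpenAI~\cite{OAcounter} disproved Hadwiger's Conjecture by showing that $g(t)\ge\frac{75}{52}t-O(1)$ for infinitely many $t$.

Moore, Postle and Turner~\cite{MPT} asked what happens when the minor is excluded only locally. We write $v(G)$ for the number of vertices of $G$.

\begin{definition}
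A graph is \emph{$r$-locally in} a class $\F$ if each of its balls of radius $r$ induces a graph in $\F$. When $\F$ is the class of $K_t$-minor-free graphs, we call the graph \emph{$r$-locally-$K_t$-minor-free}.
\end{definition}

\begin{conj}[Local Hadwiger's Conjecture \cite{MPT}]\label{conj:local}
For every $t$ there is $c_t$ such that every $\lceil c_t\log v(G)\rceil$-locally-$K_t$-minor-free graph $G$ is $t$-colourable.
\end{conj}

They proved this for $t\le5$, even for list colouring. For larger $t$ they proved the following, which to our knowledge is still the best general bound for either kind of colouring.

\begin{thm}[\cite{MPT}]\label{thm:MPT}
For every $t$ there is $c_t$ such that every $\lceil c_t\log v(G)\rceil$-locally-$K_t$-minor-free graph $G$ is $13\max\{h(t),\lceil\frac{31}{2}(t-1)\rceil\}$-list-colourable.
\end{thm}

The graphs of~\cite{OAcounter} also refute Conjecture~\ref{conj:local}. What survives is the prediction behind it: that weakening the global hypothesis to the local one costs a single colour. We prove that it costs at most ten, for every minor-closed class. Let $\chi(\F)$ and $\chi_\ell(\F)$ denote the largest chromatic and list chromatic numbers of a graph in $\F$.

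\begin{thm}\label{thm:main}
Let $\F$ be a minor-closed class with $K_t\notin\F$. There is $c>0$ such that every graph $G$ which is $\lceil c\log v(G)\rceil$-locally in $\F$ is $(\chi(\F)+10)$-colourable and $(\chi_\ell(\F)+t)$-list-colourable.
\end{thm}

\begin{cor}\label{cor:main}
For every $t$ there is $c_t$ such that every $\lceil c_t\log v(G)\rceil$-locally-$K_t$-minor-free graph $G$ is $(g(t)+10)$-colourable and $(h(t)+t)$-list-colourable.
\end{cor}

The first bound is optimal up to the additive constant, whatever $g(t)$ turns out to be. By Steiner's result, the second is at most $(\frac32+o(1))h(t)$. We have not been able to replace $10$ by $1$, or the term $t$ by a constant; see Section~\ref{sec:lower}.

The proof also gives distributed algorithms. In the LOCAL model, vertices have distinct identifiers of $O(\log v(G))$ bits and know $v(G)$. They exchange arbitrary messages with their neighbours in synchronous rounds. For large $t$, the algorithm of~\cite{MPT} uses the number of colours in Theorem~\ref{thm:MPT}.

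\begin{thm}\label{thm:alg}
Fix a minor-closed class $\F$ with $K_t\notin\F$. There are deterministic LOCAL algorithms which, given $G\in\F$, find in $O(\log v(G))$ rounds a $(\chi(\F)+10)$-colouring of $G$, and a colouring of $G$ from any lists of size $\chi_\ell(\F)+t$.
\end{thm}

For the rest of the paper fix $\F$, and take $t$ least with $K_t\notin\F$. Everything is trivial if $t\le2$, so let $t\ge3$. Put
\[k=\chi(\F)\ge t-1,\qquad q=k+10\ge t+9.\]
All constants may depend on $\F$. For $H\subseteq V(G)$, let $N(H)$ be the set of vertices outside $H$ with a neighbour in $H$. Let $\alpha:N(H)\to[q]$ be a map, not necessarily a proper colouring. A $q$-colouring of $G[H]$ is \emph{compatible} with $\alpha$ if no vertex receives the colour $\alpha(u)$ of a neighbour $u\in N(H)$. The next notion takes the place of the deletable subgraphs of~\cite{MPT,Pos}.

\begin{definition}
A non-empty set $H\subseteq V(G)$ is \emph{reducible} if
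\begin{enumerate}
\item[(R1)] every vertex of $H$ has at most $t$ neighbours outside $H$, and
\item[(R2)] for every $\alpha:N(H)\to[q]$, some $q$-colouring of $G[H]$ is compatible with $\alpha$.
\end{enumerate}
A pair $(G,X)$ is \emph{irreducible} if $G\in\F$, $X\subseteq V(G)$, and every reducible set meets $X$.
\end{definition}

\begin{thm}\label{thm:linear}
There is a constant $c$ such that $v(G)\le c|X|$ for every irreducible pair $(G,X)$.
\end{thm}

Theorem~\ref{thm:linear} is the core of the paper. The passage from such an inequality to colourings and algorithms follows Postle and Thomas~\cite{PT}, Postle~\cite{Pos} and~\cite{MPT}.

Sets satisfying (R1) are \emph{islands} in the sense of Esperet and Ochem~\cite{EO}. For classes of bounded treewidth, Dvo\v{r}\'ak and Norin~\cite{DN} proved the analogue of Theorem~\ref{thm:linear} for (R1) alone, with the optimal value $t-2$ in place of $t$. They announced a sequel on clustered colouring without the treewidth hypothesis, which as far as we know has not appeared. Our Claim~\ref{cl:degree} and the first step in the proof of Theorem~\ref{thm:nested} follow their arguments.

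For (R2) we contract the graph outside $H$ so as to turn most of $N(H)$ into cliques, colour the resulting minor, and then rename its colours gradually. Forcing a colour pattern on a separator by contraction goes back at least to Dirac~\cite{Dir}. Renaming with a spare colour is familiar from precolouring extension~\cite{AM}. The contractions are found by sliding pebbles on a graph~\cite{KMS}, a device used for linkages and clique minors in~\cite{Ubi,FKMPW}.

Section~\ref{sec:strips} finds reducible sets in long linear structures. Section~\ref{sec:vortices} proves Theorem~\ref{thm:linear}. Sections~\ref{sec:local} and~\ref{sec:alg} deduce Theorems~\ref{thm:main} and~\ref{thm:alg}, and Section~\ref{sec:lower} discusses sharpness.

\section{Reducible sets in long strips}\label{sec:strips}

\subsection{Renaming, pebbles and words}

A map $\varphi$ into $[k]$ \emph{copies} $\alpha$ on a set $U$ if, for $u,v\in U$, we have $\varphi(u)=\varphi(v)$ exactly when $\alpha(u)=\alpha(v)$. A \emph{naming} is an injection $\pi:[k]\to[q]$. It \emph{respects} $U$ if, for each $u\in U$, no $i\ne\varphi(u)$ has $\pi(i)=\alpha(u)$. It \emph{avoids} any set of colours disjoint from its image.

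\begin{obs}\label{obs:name}
Suppose $\varphi$ copies $\alpha$ on $U$, and let $E$ be a set of at most ten colours. Then some naming avoids $E$, respects $U$, and satisfies $\pi(\varphi(u))=\alpha(u)$ for all $u\in U$ with $\alpha(u)\notin E$.
\end{obs}

Indeed, the last condition defines a partial injection, and any extension to an injection into $[q]\setminus E$ will do. The following lemma is the simplest instance of our method.

\begin{lemma}\label{lem:pendant}
Let $G\in\F$ and $A\subseteq V(G)$. Let $H_1,\dots,H_t$ be disjoint connected sets in $G-A$, all with the same set $A'$ of neighbours in $A$. Then $|A'|\le t-2$. If $|N(H_1)\setminus A|\le3$, then $H_1$ satisfies (R2).
\end{lemma}

\begin{proof}
By contracting sets among $H_2,\dots,H_t$ onto distinct vertices of $A'$, we can turn any $t-1$ or fewer vertices of $A'$ into a clique. If $|A'|\ge t-1$, then together with $H_1$ this gives a $K_t$ minor. So $|A'|\le t-2$, and $G[H_1\cup A']$ with $A'$ made a clique is a minor of $G$.

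Given $\alpha$, contract the edges of this clique whose ends have equal $\alpha$-values, and $k$-colour the result. This yields a map $\varphi$ on $H_1\cup A'$ that copies $\alpha$ on $A'$ and is proper on edges with an end in $H_1$. Compose it with a naming from Observation~\ref{obs:name}, where $E=\alpha(N(H_1)\setminus A)$.
\end{proof}

In the \emph{pebble game} on a graph, distinguishable pebbles occupy distinct vertices, and a move slides one pebble to an adjacent empty vertex.

\begin{lemma}\label{lem:pebble}
Let $\Delta$ be a connected graph with no two adjacent vertices of degree two. If the empty vertices form a connected set of size four, then every permutation of the pebbles can be achieved.
\end{lemma}

\begin{proof}
Let $E$ be the empty set of vertices. We first show that any two pebbles adjacent to $E$ can be exchanged. Take a shortest path between them with non-empty interior contained in $E$. If it misses a vertex of $E$, then some such vertex is adjacent to its interior. Park one pebble there, let the other pass, and complete the exchange.

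Otherwise $E$ induces a path $v_1v_2v_3v_4$, and the only neighbours of the two pebbles in $E$ are $v_1$ and $v_4$ respectively. One of $v_2,v_3$ has degree at least three, so it is adjacent to a third pebble. By the first case that pebble can be exchanged with each of the other two, which suffices.

Now let $v\notin E$ be adjacent to $E$, and let $w\ne v$ be a leaf of a spanning tree of $\Delta[E\cup\{v\}]$. Slide the pebble at $v$ to $w$. The empty vertices again form a connected set, which contains $v$, and this pebble is adjacent to both the old set and the new one. Repeating this along a path, we can bring the empty vertices next to any pebble. Moves are reversible, so an exchange at any stage gives a transposition in the initial position. These transpositions form a connected graph on the pebbles, so they generate all permutations.
\end{proof}

A \emph{word} is a sequence $\Lambda_1,\dots,\Lambda_m$ of sets of letters. For an interval $I=(s,s']=\{s+1,\dots,s'\}$, put $\Lambda(I)=\bigcup_{i\in I}\Lambda_i$. Given an interval $J$, a subinterval $I'$ is \emph{full} if $\Lambda(I')=\Lambda(J)$. We call $I$ \emph{$R$-regular} if there is an interval $J\supseteq I$ such that $I$, the part of $J$ before $I$, and the part of $J$ after $I$ each contain $R$ disjoint non-empty full intervals.

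\begin{lemma}\label{lem:word}
For all positive integers $\sigma,R$ and every function $f$ on the positive integers with positive integer values, there is $m_0$ as follows. For every word of length $m\ge m_0$ on at most $\sigma$ letters, there are an integer $\rho$ with $3\le\rho\le m_0$ and sets $T\subseteq[m]$ and $M\subseteq\{0,\dots,m\}$ such that
\begin{itemize}
\item $|T|\ge m/3$ and $|M|\le m/f(\rho)$, and
\item $(s,s']$ is $R$-regular whenever $|T\cap(s,s']|\ge\rho$ and no element of $M$ lies strictly between $s$ and $s'$.
\end{itemize}
In particular, every sufficiently long word on $\sigma$ letters has an $R$-regular interval.
\end{lemma}

\begin{proof}
Put $N_0=1$, $\rho_j=(R+2)N_j$, $N_{j+1}=8Rf(\rho_j)N_j$ and $m_0=3N_{4\sigma}$. Truncate the word to a length $m'\ge2m/3$ divisible by $N_{4\sigma}$. For $j\le4\sigma$, divide it into \emph{$j$-windows} of length $N_j$. The average of $|\Lambda(I)|$ over the $j$-windows $I$ is non-decreasing in $j$ and at most $\sigma$. So for some $j<4\sigma$ it rises by at most $1/4$ from $j$ to $j+1$. Hence at least three quarters of the $j$-windows are full in their $(j+1)$-window.

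In each $(j+1)$-window, discard the first $R$ and the last $R$ full $j$-windows, or all of them if there are at most $2R$. This discards at most a quarter of all $j$-windows. Let $T$ be the union of the surviving full windows, so $|T|\ge m'/2\ge m/3$. For each $(j+1)$-window with survivors, let $(a,b]$ be the smallest interval containing them, and put $a$ and $b$ in $M$. With $\rho=\rho_j$ we have $|M|\le2m/N_{j+1}\le m/f(\rho)$.

An interval as in the statement lies inside one such $(a,b]$ and contains $R$ survivors, so it is $R$-regular. For the last assertion take $f(\rho)=6\rho$ and $m\ge6m_0$, and average over the intervals into which $M$ cuts $[m]$.
\end{proof}

\subsection{Colouring a strip}

\begin{definition}
A \emph{strip} is a graph $S$ with a path decomposition $(B_1,\dots,B_m)$ and \emph{cuts} $Z_0\subseteq B_1$, $Z_m\subseteq B_m$ and $Z_i=B_i\cap B_{i+1}$ for $0<i<m$, all of the same size $p$, together with $p$ disjoint $Z_0$--$Z_m$ paths called \emph{tracks}. A track may be a single vertex.
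\end{definition}

Each track meets each cut exactly once, and meets $B_i$ in a subpath from $Z_{i-1}$ to $Z_i$. Taking shortcuts does not change where a track meets the cuts, so we assume that every track is an induced path of $S$. A \emph{piece} is a component of the graph obtained by deleting all tracks. Each piece lies in exactly one bag.

The \emph{word of the strip} is defined as follows. The set $\Lambda_i$ contains each track that has an edge in $B_i$. It also contains each pair of distinct tracks joined by a \emph{link} in $B_i$, meaning a path in $S[B_i]$ with no internal vertex on a track.

\begin{lemma}\label{lem:strip}
For every $p$ there is $R$ as follows. Let $S\in\F$ be a strip with at most $p$ tracks, let $(s,s']$ be an $R$-regular interval of its word, and put
\[W=(B_{s+1}\cup\dots\cup B_{s'})\setminus(Z_s\cup Z_{s'}).\]
Let $P_0$ be a track with an edge in one of these bags, and let $O\subseteq V(P_0)\cap W$. Then there is a non-empty set $H$ with $O\subseteq H\subseteq W$ and $N_S(H)\subseteq Z_s\cup Z_{s'}$ such that
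\begin{enumerate}[(a)]
\item every vertex of $H$ has at most $t-2$ neighbours in $S-H$, and
\item for every $\alpha:Z_s\cup Z_{s'}\to[q]$, the vertices of $O$ can be given lists of five colours so that every colouring of $S[O]$ from these lists extends to a $q$-colouring of $S[H]$ compatible with $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $R$ large in terms of $p$, $t$ and $k$. Let $J$ witness regularity, and ignore all bags outside $J$. Call a track \emph{moving} if it belongs to $\Lambda(J)$. Every other track is now a single vertex. A moving track has an edge in every full interval.

Call two tracks \emph{partners} if their pair belongs to $\Lambda(J)$. Partners have a link in every full interval, and tracks adjacent to a common piece are partners. Let $\Gamma$ be the component containing $P_0$ of the partner graph on the moving tracks. Let $A$ be the set of vertices that form non-moving tracks with a partner in $\Gamma$.

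Let $H$ consist of the vertices of $W$ on tracks of $\Gamma$, together with the pieces in $W$ adjacent to tracks of $\Gamma$. Then $N_S(H)\subseteq A\cup L\cup L'$, where $L$ and $L'$ are the sets of vertices of $Z_s$ and $Z_{s'}$ on tracks of $\Gamma$.

Put $r=2k+3$ and partition $(s,s']$ into consecutive full intervals $I_1,\dots,I_{2r}$. The \emph{height} of $v\in H$ is the least $j$ such that $v$ lies in a bag of $I_j$. A vertex of $H$ appears in at most two of these intervals, while $L$ appears only in $I_1$ and $L'$ only in $I_{2r}$. So heights of adjacent vertices differ by at most one. Neighbours of $L$ in $H$ have height $1$, and neighbours of $L'$ in $H$ have height at least $2r-1$. Let $Z_z$ be the cut between $I_r$ and $I_{r+1}$. It meets $H$, and its vertices in $H$ have height $r$.

\begin{claim}\label{cl:degree}
Every track $P$ of $\Gamma$ has at most $t-3$ partners.
\end{claim}
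\begin{claimproof}
Suppose it has $t-2$. Choose $t-1$ full intervals, with another full interval between any two of them. Split $P$ into $t-1$ consecutive subpaths, each containing the part of $P$ in one chosen interval. Using the links in these intervals and contracting the partners, we obtain as a minor a path on $t-1$ vertices completely joined to $t-2$ further vertices. Contracting the first $t-3$ vertices of the path onto distinct further vertices gives $K_t$, a contradiction.
\end{claimproof}

Let $v\in H$ lie on a track $P$ of $\Gamma$, or in a piece adjacent to $P$. Its neighbours outside $H$ lie on $P$ and the partners of $P$. At most one lies on each track, because $v$ is not adjacent to both $L$ and $L'$. This proves (a).

Call a connected subgraph $\Delta$ of $\Gamma$ \emph{tame} if it has at most four vertices or has no two adjacent vertices of degree two in $\Delta$. A \emph{clique model on} a set $U$ is a family of disjoint, connected, pairwise adjacent vertex sets, one containing each vertex of $U$.

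\begin{claim}\label{cl:clique}
Let $\Delta$ be tame. There is a set $\Delta^\circ$ of all but at most four of its vertices with the following property. For $s\le i\le s'$, let $U_i$ consist of $A$ and the vertices of $Z_i$ on tracks of $\Delta^\circ$. Then there is a clique model on $U_i$ in the bags up to $B_i$, and another in the bags after $B_i$. Neither uses a non-moving track outside $A$. In particular, $v(\Delta)+|A|\le t+3$.
\end{claim}
\begin{claimproof}
If $v(\Delta)\le4$, take $\Delta^\circ=\emptyset$. Otherwise obtain $\Delta^\circ$ by deleting a connected set of four vertices. Place pebbles on $\Delta^\circ$ and leave the rest of $\Gamma$ empty. By Lemma~\ref{lem:pebble} we can permute the pebbles freely. So we can put any two pebbles on a closest pair of occupied vertices, or any one pebble on the occupied vertex closest to a given target. We can then slide along a shortest path and back.

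Hence there is a sequence of moves in $\Gamma$ during which every two pebbles are at some time adjacent, and every pebble visits every vertex. Its length is bounded in terms of $p$. Insert into it \emph{contact} steps: one for each pair of pebbles, at a time when they are adjacent, and one for each pebble and each $a\in A$, at a time when the pebble is on a partner of $a$.

We follow this sequence while travelling away from $Z_i$ in the chosen direction, spending two full intervals on each step. We maintain disjoint connected sets, one per pebble, each meeting the current cut exactly in the vertex on that pebble's track. Initially these are single vertices of $Z_i$. In each step, the sets of pebbles that stay put are extended along their tracks. A pebble moving from $P$ to $P'$ follows $P$, then a link in the first interval, and then $P'$. As $P$ has an edge in the second interval, its vertex in the next cut is unused. For a contact, we add the interior of a suitable link to the set of a pebble involved.

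At the end these sets are pairwise adjacent, and each is adjacent to every vertex of $A$. In any further full interval, the tracks of $\Gamma$ and the interiors of their links form a connected set adjacent to all of $A$. Using every second full interval, we obtain $|A|$ such sets, disjoint from each other and from the pebble sets. Add one of them to each vertex of $A$. This gives the model, and so $|U_i|\le t-1$.
\end{claimproof}

Let $Y$ be an independent set of $\Gamma$ that contains $P_0$ and whose other members have degree at most two in $\Gamma$. Choose $Y$ maximal, and let $H_Y$ be the set of vertices of $H$ on tracks of $Y$.

\begin{claim}\label{cl:tame}
For every component $C$ of $S[H\setminus H_Y]$, some tame subgraph $\Delta$ contains all tracks of $\Gamma$ that meet $C\cup N_S(C)$.
\end{claim}
\begin{claimproof}
If all these tracks lie in $Y$, then $C$ is a piece. The tracks are then pairwise partners, so there is only one, and we are done. Otherwise those outside $Y$ lie in a single component $D$ of $\Gamma-Y$, and those in $Y$ have neighbours in $D$.

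Form $\Delta$ from $D$ by adding each $y\in Y$ that has a neighbour in $D$. Join $y$ to all its neighbours in $D$ that have degree at least three in $\Gamma$. If there are none, join it to just one neighbour in $D$. Vertices of $D$ with degree at least three keep their degree, and a vertex of $Y$ with degree two in $\Delta$ is adjacent in $\Delta$ only to such vertices. So if $x,x'$ are adjacent and have degree two in $\Delta$, they lie in $D$ and have degree two in $\Gamma$. By maximality each has a neighbour in $Y$. Thus $V(D)=\{x,x'\}$ and $v(\Delta)\le4$.
\end{claimproof}

Now fix $\alpha$. We first colour $H_Y$. The star formed by $P_0$ and its neighbours in $\Gamma$ is tame. By Claim~\ref{cl:clique}, the set $A$ and the vertices of $L$ on this star number at most $t+3$ together. As $q\ge t+9$, there is a set $Q$ of five colours that $\alpha$ does not use on them. Define $Q'$ in the same way from $L'$. Give a vertex of $H_Y$ the list $Q$ if its height is at most $r+1$, and the list $Q'$ otherwise. In particular, this defines the lists on $O$.

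On $P_0$ no colour in these lists conflicts with $\alpha$, so any colouring of $S[O]$ extends greedily along $P_0$. Distinct tracks of $Y$ are non-adjacent, and we colour each remaining one in order along the track. Each vertex then has at most one coloured neighbour in $H_Y$ and at most three neighbours in $L\cup L'$, and its list misses $\alpha(A)$. So a colour is always available.

It remains to colour each component $C$ of $S[H\setminus H_Y]$. Take $\Delta$ from Claim~\ref{cl:tame} and the sets $U_i$ from Claim~\ref{cl:clique}. Let $C_1$ and $C_2$ be the parts of $C\setminus Z_z$ before and after $Z_z$.

Contract the model on $U_s$ lying before $Z_s$ and the model on $U_z$ lying after $Z_z$. These models avoid $C_1$ and meet only in $A$. So $S[C_1\cup U_s\cup U_z]$, with $U_s$ and $U_z$ made cliques, is a minor of $S$. Contract further the edges in $U_s$ whose ends have equal $\alpha$-values, and $k$-colour the result. The map obtained copies $\alpha$ on $U_s$, and gives the vertices of $U_z\setminus A$ distinct values not used on $A$.

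Do the same for $C_2\cup U_z\cup U_{s'}$, copying $\alpha$ on $U_{s'}$. The two maps induce the same partition of $U_z$, so after permuting $[k]$ they agree there. Let $\varphi$ be their union. It is defined on a set $C^\circ\subseteq C$ that omits at most four vertices, all in $Z_z$. It copies $\alpha$ on $U_s$ and on $U_{s'}$. It is proper on every edge from $C^\circ$ to $C^\circ\cup U_s\cup U_{s'}$.

Observation~\ref{obs:name} gives three namings:
\begin{itemize}
\item $\pi$ respects $U_s$, and avoids $Q$ and the $\alpha$-values of the at most four vertices of $L$ on tracks of $V(\Delta)\setminus\Delta^\circ$;
\item $\pi'$ does the same for $U_{s'}$, $Q'$ and $L'$;
\item $\pi^*$ avoids $Q\cup Q'$ and satisfies $\pi^*(\varphi(a))=\alpha(a)$ for all $a\in A$.
\end{itemize}
We can pass from $\pi$ to $\pi^*$ by at most $2k$ changes of one value, through namings that respect $A$ and avoid $Q$. First give each $\varphi(a)$ the name $\alpha(a)$, which no other element of $[k]$ holds. Then treat each other $i\in[k]$ in turn. If another element holds the name $\pi^*(i)$, move that element to an unused name outside $Q$. Then give $i$ the name $\pi^*(i)$. The same applies to $\pi'$, with $Q'$ in place of $Q$.

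Since $r=2k+3$, there are therefore namings $\pi_1,\dots,\pi_{2r}$ respecting $A$, consecutive ones differing in at most one value, such that
\[\pi_1=\pi,\qquad \pi_{r-1}=\dots=\pi_{r+2}=\pi^*,\qquad \pi_{2r-1}=\pi_{2r}=\pi',\]
and such that $\pi_j$ avoids $Q$ for $j\le r+2$ and avoids $Q'$ for $j\ge r+1$.

Give each $v\in C^\circ$ of height $j$ the colour $\pi_j(\varphi(v))$. For $i\ne i'$ we have $\pi_j(i)\ne\pi_{j+1}(i')$, since the two injections agree on $i$ or on $i'$. So $C^\circ$ is properly coloured. The stated properties exclude conflicts with $A$, $L$, $L'$ and $H_Y$. Finally, the vertices of $C\setminus C^\circ$ have height $r$, so their coloured neighbours use only $Q$ and the image of $\pi^*$. Five colours remain, and we give these vertices distinct ones. This proves (b).
\end{proof}

\subsection{Nested sets}

\begin{thm}\label{thm:nested}
For every $b$ there is $\ell=\ell(b)$ as follows. If $G\in\F$ and $H_1\subsetneq\dots\subsetneq H_\ell\subseteq V(G)$ satisfy $|N(H_i)|\le b$ for all $i$, then $H_\ell$ contains a reducible set.
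\end{thm}

\begin{proof}
Take $R\ge t2^b$ satisfying Lemma~\ref{lem:strip} for $b$ tracks. Let $m$ be large and put $\ell=(m+1)^{b+1}$.

We first find sets $F_0\subsetneq\dots\subsetneq F_m\subseteq H_\ell$ and $p\le b$ such that $|N(F_i)|=p$ for all $i$, and $|N(F)|\ge p$ whenever $F_0\subseteq F\subseteq F_m$. Split the given sequence into runs of $m+1$ consecutive sets. If no run works with $p=b$, then each run has a set with at most $b-1$ neighbours between its first and last members. These sets form a strictly increasing sequence of length $(m+1)^b$, and we apply induction on $b$.

Put $Z_i=N(F_i)$ and $B_i=(F_i\cup Z_i)\setminus F_{i-1}$. These bags form a path decomposition of $S=G[(F_m\cup Z_m)\setminus F_0]$. Suppose fewer than $p$ vertices separate $Z_0$ from $Z_m$ in $S$. Add to $F_0$ all vertices of $S$ reachable from $Z_0$ without meeting the separator. This gives a set $F$ with $F_0\subseteq F\subseteq F_m$ and $|N(F)|<p$, a contradiction. So by Menger's Theorem $S$ is a strip, and by Lemma~\ref{lem:word} it has an $R$-regular interval $(s,s']$.

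If some track has an edge in this interval, apply Lemma~\ref{lem:strip} with $O=\emptyset$. Every edge of $G$ meeting $W$ belongs to $S$, so the resulting set is reducible in $G$. Otherwise $Z_s=\dots=Z_{s'}$, and each $F_i\setminus F_{i-1}$ with $s<i\le s'$ is a non-empty union of components of $G-Z_s$. As $R\ge t2^b$, some $t$ of these components have the same neighbours. They are reducible by Lemma~\ref{lem:pendant}.
\end{proof}

\section{Reducible sets in minor-closed classes}\label{sec:vortices}

\subsection{Reduction to unbreakable graphs}

A \emph{separation} of $G$ is a pair $(V_1,V_2)$ with $G=G[V_1]\cup G[V_2]$. Its \emph{order} is $|V_1\cap V_2|$, and its \emph{sides} are $V_1\setminus V_2$ and $V_2\setminus V_1$. We call $G$ \emph{$(N,b)$-unbreakable} if every separation of order at most $b$ has a side with at most $N$ vertices. If $G\in\F$ is non-empty then $V(G)$ is reducible, so $X\ne\emptyset$ whenever $(G,X)$ is irreducible.

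\begin{lemma}\label{lem:unbreak}
Let $\mathcal G\subseteq\F$ be closed under subgraphs, and let $b\ge1$. Suppose that for every $N$ there is $c_N$ such that $v(G)\le c_N|X|$ for all irreducible pairs in which $G\in\mathcal G$ is $(N,b)$-unbreakable. Then there is $c$ such that $v(G)\le c|X|$ for all irreducible pairs with $G\in\mathcal G$.
\end{lemma}

\begin{proof}
All pairs below are irreducible and have $G\in\mathcal G$. Call a non-empty set $H\subseteq V(G)\setminus X$ \emph{narrow} if $|N(H)|\le3b$. Put $c'_N=\max\{N+3b,3c_{N+2b}\}$. We claim that if all narrow sets have size at most $N$, then
\begin{equation}\label{eq:narrow}
v(G)\le c'_N\max\{1,|X|-2b\}.
\end{equation}

We use induction on $|X|$. If $|X|\le3b$, then $V(G)\setminus X$ is empty or narrow, and we are done. So let $|X|>3b$. Suppose some separation $(V_1,V_2)$ of order at most $b$ has more than $2b$ vertices of $X$ on each side. Put $X_i=(X\cap V_i)\cup(V_1\cap V_2)$. Then $2b<|X_i|<|X|$ and $|X_1|+|X_2|\le|X|+2b$. The pairs $(G[V_i],X_i)$ inherit the hypotheses, and adding their bounds gives~\eqref{eq:narrow}.

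Otherwise every separation of order at most $b$ has a side containing at most $2b$ vertices of $X$. The rest of that side is empty or narrow. So $G$ is $(N+2b,b)$-unbreakable, and~\eqref{eq:narrow} follows since $|X|\le3(|X|-2b)$.

It remains to bound the size of narrow sets. The \emph{rank} of a narrow set $H$ is the greatest length of a strictly increasing sequence of narrow sets ending in $H$. Ranks are less than $\ell(3b)$ by Theorem~\ref{thm:nested}. Suppose that, in all pairs, narrow sets of rank less than $j$ have size at most $N$. Let $H$ have rank $j$ and let $v\in H$. The narrow sets of $(G[H\cup N(H)],N(H)\cup\{v\})$ are narrow proper subsets of $H$. So~\eqref{eq:narrow} gives $|H|\le(b+1)c'_N$. Induction on $j$ completes the proof.
\end{proof}

\begin{cor}\label{cor:tw}
For every $\tau\ge1$ there is $c$ such that $v(G)\le c|X|$ for all irreducible pairs in which $G$ has treewidth less than $\tau$.
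\end{cor}

\begin{proof}
Such a graph has a separation of order at most $\tau$ whose sides have at most $2v(G)/3$ vertices each. If it is $(N,\tau)$-unbreakable, then $v(G)\le3(N+\tau)$. Apply Lemma~\ref{lem:unbreak}.
\end{proof}

\subsection{Graphs of large treewidth}

We need three known results. The first is the structure theorem of Robertson and Seymour in a form due to Diestel, Kawarabayashi, M\"uller and Wollan. It is \cite[Theorem 2]{DKMW}, with excluded minor $K_{\max\{t,5\}}$ and $\beta=3$, restricted to the conclusions that we use.

\begin{thm}[\cite{DKMW}]\label{thm:structure}
There is $\theta=\theta(t)\ge1$ such that for every $N$ there is $\tau$ as follows. Every $K_t$-minor-free graph $G$ of treewidth at least $\tau$ has a set $A$ of at most $\theta$ vertices such that $G-A$ is the edge-disjoint union of a graph $G_0$ with $v(G_0)>N$, at most $\theta$ pairwise disjoint \emph{large vortices}, and some \emph{small vortices}, with these properties.
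\begin{enumerate}[(i)]
\item $G_0$ is drawn in a surface of Euler genus at most $\theta$, and distinct vortices meet only in $G_0$. The vertices that a vortex shares with $G_0$ form its \emph{society}. Each vortex has a closed disc that meets $G_0$ exactly in its society, which lies on the boundary of the disc. These discs have disjoint interiors.
\item A small vortex has at most three society vertices.
\item A large vortex $V$ has society $w_1,\dots,w_n$ in order around its disc, with $n\ge3$. It has a path decomposition $(Y_1,\dots,Y_n)$ with $Y_i\cap V(G_0)=\{w_{i-1},w_i\}$, where $w_0=w_1$. The sets $Y_i\cap Y_{i+1}$ have a common size $p\le\theta$, and $V-V(G_0)$ contains $p-1$ disjoint paths from $Y_1\cap Y_2$ to $Y_{n-1}\cap Y_n$. A further path $P$, disjoint from these and contained in the union of $V$ and the small vortices, meets $G_0$ exactly in $w_1,\dots,w_n$, in this order.
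\end{enumerate}
\end{thm}

\begin{lemma}[\cite{Pos}]\label{lem:sep}
For every proper minor-closed class and every $\varepsilon>0$ there is $C$ as follows. Every graph $G$ in the class has a set $X$ of at most $\varepsilon v(G)$ vertices such that each component of $G-X$ has at most $C$ vertices, all of degree at most $C$ in $G$.
\end{lemma}

\begin{thm}[\cite{Tho}]\label{thm:thomassen}
A plane graph is colourable from any lists that have size at least three on the outer face and at least five elsewhere.
\end{thm}

\begin{lemma}\label{lem:large}
Let $b=3\theta+3$. For every $N$ there are $\tau$ and $c$ such that $v(G)\le c|X|$ for all irreducible pairs in which $G$ is $(N,b)$-unbreakable and has treewidth at least $\tau$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:structure} with $N+b$ in place of $N$. Implicit constants depend only on $\F$ and $N$. Each small vortex, and each bag of a large vortex, is cut off by a separation of order at most $b$ whose other side has more than $N$ vertices of $G_0$. So each has at most $N+b$ vertices.

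Enlarging $X$ preserves irreducibility. We enlarge it in four steps, each adding $O(|X|)$ vertices.

\begin{enumerate}[(1)]
\item \emph{Add $A$ and all vertices with at least $t-2$ neighbours in $A$.} By Lemma~\ref{lem:pendant}, fewer than $t2^\theta$ components of $G-A$ avoid $X$. So it suffices to show that a set $A'\subseteq A$ of size $t-2$ has at most $t-2$ common neighbours in each component. If it had more, take a shortest path in the component between two of them. Contract $t-3$ of the others to make $A'$ a clique, and contract the path to an edge. This gives $K_t$.

\item \emph{Add all vertices of every small vortex that has a non-society vertex.} Consider the components obtained by deleting the societies from the small vortices. If $t$ of them avoided $X$ and had the same neighbours in $A$, they would be reducible by Lemma~\ref{lem:pendant} and (1). So there are $O(|X|)$ such components. We draw the edges of the remaining small vortices in their discs, and from now on regard them as edges of $G_0$.

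\item \emph{Add the vertices of the largest subgraph of $G_0$ with minimum degree at least seven.} A subgraph of $G_0$ on $v$ vertices has at most $3v+3\theta$ edges, so this adds at most $6\theta$ vertices.

\item \emph{For each large vortex, add $w_1,w_{n-1},w_n$. For each of its non-society vertices in $X$, add the society vertices of one bag containing that vertex.}
\end{enumerate}

Step (4) has the following consequence for every large vortex:
\begin{equation}\label{eq:clean}
\begin{gathered}
\text{if $s'\ge s+2$ and $w_{s+1},\dots,w_{s'-1}\notin X$, then}\\
\text{$(Y_{s+1}\cup\dots\cup Y_{s'})\setminus(Y_s\cup Y_{s'+1})$ avoids $X$.}
\end{gathered}
\end{equation}

From now on, ``society'' refers only to large vortices. Let $F$ be the set of vertices of $G_0$ that lie in $X$ or in a society. Suppose every vertex of some non-empty $U\subseteq V(G_0)\setminus F$ has at most three neighbours in $G_0-U$. By (1), $U$ satisfies (R1). By (3), $G[U]$ is $6$-degenerate, so $U$ also satisfies (R2), because $q-t\ge9$. This is impossible.

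Hence $V(G_0)\setminus F$ can be ordered so that each vertex has at least four neighbours in $G_0$ that are earlier or in $F$. Counting edges gives $4(v(G_0)-|F|)\le3v(G_0)+3\theta$, so $v(G_0)\le4|F|+3\theta$.

Let $V$ be a large vortex with the longest society $w_1,\dots,w_n$, taking $n=0$ if there is none. We have shown that $v(G)=O(n+|X|)$. So we may assume that $n/|X|$ exceeds a sufficiently large constant, and we will find a reducible set avoiding $X$.

For $2\le i\le n-1$, let $B_i$ consist of $Y_i$, $A$, and the subpath of $P$ from $w_{i-1}$ to $w_i$. The interior of this subpath lies either in $Y_i$ and no other bag, or in a small vortex. In the latter case, if it is non-empty, then $w_{i-1},w_i\in X$ by (2). Let $S$ be the graph on these bags formed by the edges of $V$, the edges of $P$, and the edges incident with $A$. It is a strip whose tracks are the $p-1$ given paths, the part of $P$ from $w_1$ to $w_{n-1}$, and the vertices of $A$.

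Take $R$ from Lemma~\ref{lem:strip} for $2\theta$ tracks. Apply Lemma~\ref{lem:word} to the word of $S$, keeping the indices $2,\dots,n-1$, with a function $f$ to be specified in Claim~\ref{cl:lens}. We obtain $\rho$, $T$ and $M$. Put $X'=X\cup\{w_i:i\in M\}$.

Shrink the discs of the large vortices so that they are disjoint, and let $\Sigma$ be the surface with their interiors removed. Add $O(n)$ edges to $G_0$, allowing loops and parallel edges, so that each boundary circle is a cycle through its society and every face is a disc with at most three sides. Call the result $G^+$. We identify each $i\in T$ with the boundary edge $w_{i-1}w_i$.

A \emph{lens} over $(s,s']$, where $1\le s<s'\le n-1$, consists of the following.
\begin{itemize}
\item A set $U\subseteq V(G_0)\setminus X'$ whose society vertices are exactly $w_{s+1},\dots,w_{s'-1}$.
\item A drawing, in a closed disc, of $G^+[U]$ and of all edges of $G^+$ leaving $U$. The boundary of the disc consists of the path $w_s\dots w_{s'}$ and an arc through \emph{terminals} $x_0=w_s,x_1,\dots,x_d=w_{s'}$, in this order. Each terminal is a copy of a vertex outside $U$, and a vertex may have several copies. Each edge leaving $U$ is drawn to a copy of its other end.
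\end{itemize}
The \emph{length} of the lens is $d\ge1$, and its \emph{weight} is $|T\cap(s,s']|$. It is \emph{heavy} if its weight is at least $\rho d$.

\begin{claim}\label{cl:lens}
There is a heavy lens.
\end{claim}
\begin{claimproof}
The dual of $G^+$ in $\Sigma$ has $O(n)$ vertices, maximum degree at most three and bounded genus. Applying Lemma~\ref{lem:sep} to it, we find a set $E$ of at most $n/(12\rho)$ non-boundary edges of $G^+$ that cuts $\Sigma$ into parts with at most $C$ faces each. Here $C$ depends on $\rho$ but not on $f$.

Delete from $\Sigma$ a thin open regular neighbourhood of the graph formed by $E$, and call the remaining components \emph{regions}. Their frontiers in $\Sigma$ consist of disjoint closed curves and \emph{arcs} with ends on $\partial\Sigma$. Each arc runs alongside a non-trivial walk in $E$, and these walks have total length at most $2|E|$. An arc contains no vertex and meets at most $3C$ edges. Each boundary edge contains at most two ends of arcs, and its midpoint lies in a region.

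Call an arc \emph{trivial} if, together with a segment of $\partial\Sigma$, it bounds a closed disc containing no vertex of $X'$. Call it \emph{essential} otherwise. We first bound the number of essential arcs.

Cut $\Sigma$ along all essential arcs, assuming there are some. For a resulting part $\Pi$, let $a(\Pi)$ be the number of copies of arcs on its boundary, and let $e(\Pi)$ be its Euler characteristic. Then
\[\sum_\Pi\bigl(e(\Pi)-a(\Pi)/2\bigr)=e(\Sigma).\]
A part avoiding $X'$ cannot be a disc with $a(\Pi)=1$. Call it a \emph{rectangle} if it is a disc with $a(\Pi)=2$. Rectangles contribute zero to the sum. Other parts avoiding $X'$ contribute at most $-a(\Pi)/6$, and parts meeting $X'$ contribute at most $1-a(\Pi)/6$. So the sum of $a(\Pi)$ over the non-rectangles is at most $6(|X'|-e(\Sigma))=O(|X'|)$.

The essential arcs fall into maximal sequences $\gamma_1,\dots,\gamma_j$ in which consecutive arcs bound a rectangle. No sequence closes up cyclically, since $\Sigma$ is connected and meets $X'$. So each ends at a non-rectangle, and there are $O(|X'|)$ sequences.

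To bound $j$, take for each $i\ge2$ the vertices of $G_0$ in the rectangles between $\gamma_1$ and $\gamma_i$. The society vertices among them form at most two intervals. For each non-empty one, add the corresponding set in~\eqref{eq:clean}, and call the result $H_i$. This set avoids $X$. Its neighbours in $G$ lie in $A$, on edges meeting $\gamma_1$ or $\gamma_i$, or in one of four intersections of consecutive vortex bags. So $|N(H_i)|\le6C+5\theta$. The sets $H_i$ are nested, and $H_i\ne H_{i+2}$ because no boundary edge contains three ends of arcs. Theorem~\ref{thm:nested} therefore bounds $j$ in terms of $C$.

Call a region \emph{bad} if it meets $X'$ or has an essential arc in its frontier. We conclude that bad regions contain the midpoints of at most $\kappa(\rho)|X'|$ boundary edges, for a positive integer-valued function $\kappa$ that does not depend on $f$. We choose $f=12\kappa$. Then this number is at most $\kappa(\rho)|X|+n/12$.

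Let $\Pi$ be a region that is not bad and contains the midpoint of an edge of $T$. Each arc of its frontier is trivial, and the disc of that arc either contains $\Pi$ or lies on the opposite side of the arc. Suppose the second case always holds, and walk around the boundary circle from this midpoint. Whenever we leave $\Pi$, we pass through one of these discs and return to $\Pi$. So the circle avoids $X'$, although it contains $w_1$.

Hence $\Pi$ lies in the disc of one of its own arcs $\gamma$. The walk alongside $\gamma$ lies outside this disc, and every edge crossing $\gamma$ does so next to an end on that walk. The vertices in the disc therefore form a lens, whose terminals are the successive vertices of the walk. Its weight counts every edge of $T$ with midpoint in $\Pi$.

If no lens is heavy, these lenses have total weight at most $2\rho|E|\le n/6$. Thus
\[\frac{n-2}{3}\le|T|\le\frac n6+\frac n{12}+\kappa(\rho)|X|.\]
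As $\rho$ is bounded, this fails when $n/|X|$ is large.
\end{claimproof}

Take a heavy lens of minimum length $d$, over $(s,s']$ and with vertex set $U$. Put $O=\{w_{s+1},\dots,w_{s'-1}\}$.

\begin{claim}\label{cl:few}
In $G^+$, every vertex of $U$ has at most three neighbours outside $U$, and every vertex of $O$ has at most two.
\end{claim}
\begin{claimproof}
Suppose $u\in U\setminus O$ is joined to $x_i$ and $x_j$ with $j-i\ge3$. Cutting the disc along $x_iux_j$ gives a shorter lens of the same weight, a contradiction. Now suppose $w_r\in O$ is joined to $x_i$ and $x_j$ with $j-i\ge2$. Cutting along these two edges gives lenses over $(s,r]$ and $(r,s']$, of lengths $i+1$ and $d-j+1$. The lengths sum to at most $d$, and the weights sum to the old weight. So one of the two is heavy and shorter, again a contradiction.
\end{claimproof}

The lens has weight at least $\rho$ and $O$ avoids $X'$, so $(s,s']$ is $R$-regular. Apply Lemma~\ref{lem:strip} to $S$, the track in $P$, and $O$, obtaining a set $H$. No two consecutive vertices among $w_s,\dots,w_{s'}$ both lie in $X$, so $H\subseteq V(V)$. By~\eqref{eq:clean}, $H\cup U$ avoids $X$. We show that it is reducible.

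Every edge of $G$ at $H\setminus O$ lies in $S$. Every edge at $O$ lies in $S$ or $G_0$. Every edge at $U\setminus O$ lies in $G_0$ or goes to $A$. By Lemma~\ref{lem:strip}(a), Claim~\ref{cl:few} and (1), vertices of these three kinds have at most $t-2$, $(t-2)+2$ and $3+(t-3)$ neighbours outside $H\cup U$, respectively. This gives (R1).

For (R2), let $\alpha$ be given, and extend it arbitrarily to the two end cuts. Give the vertices of $O$ the lists from Lemma~\ref{lem:strip}(b), and remove the $\alpha$-values of their neighbours in $G_0-U$. At least three colours remain in each list. Every vertex of $U\setminus O$ has at least $q-t\ge9$ colours compatible with $\alpha$. In the drawing of the lens, $O$ lies on the outer face. So Theorem~\ref{thm:thomassen} colours $G^+[U]$, with loops ignored, from these lists. This is proper on $S[O]$, whose edges join only consecutive society vertices. Lemma~\ref{lem:strip}(b) extends it to $H$. Thus $H\cup U$ is reducible, a contradiction.
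\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $b=3\theta+3$. For each $N$, Lemma~\ref{lem:large} and Corollary~\ref{cor:tw} together give a linear bound for all $(N,b)$-unbreakable graphs in $\F$. Apply Lemma~\ref{lem:unbreak} with $\mathcal G=\F$.
\end{proof}

\section{Colouring graphs that are locally in $\F$}\label{sec:local}

We use the ball-growing argument of~\cite{MPT}. Let $c_0\ge2$ be a constant satisfying Theorem~\ref{thm:linear}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n=v(G)\ge2$. Put $\lambda=c_0/(c_0-1)$, $c=2/\log\lambda$ and $r=\lceil c\log n\rceil$. Suppose $G$ has no $q$-colouring, or no colouring from given lists of size $\chi_\ell(\F)+t$. Let $G'$ be a minimal induced subgraph with no such colouring. Then $G'$ is also $r$-locally in $\F$. Fix a vertex of $G'$, and let $D_i$ be the set of vertices at distance at most $i$ from it in $G'$.

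Let $1\le i\le r$, and suppose $G'[D_i]$ has a reducible set $H\subseteq D_{i-1}$. All neighbours of $H$ in $G'$ lie in $D_i$. By minimality we can colour $G'-H$. An ordinary colouring extends to $H$ by (R2). In the list setting, (R1) leaves at least $\chi_\ell(\F)$ colours at each vertex of $H$, and $G'[H]\in\F$, so again the colouring extends. This is a contradiction.

Hence $(G'[D_i],D_i\setminus D_{i-1})$ is irreducible, and $|D_i|\le c_0(|D_i|-|D_{i-1}|)$. That is, $|D_i|\ge\lambda|D_{i-1}|$. It follows that $n\ge\lambda^r\ge n^2$, which is false.
\end{proof}

\section{Pockets and Local Algorithms}\label{sec:alg}

The algorithm is the peeling scheme of Postle~\cite{Pos}, run on reducible sets. Put $\varepsilon=1/(3c_0)$, and take $C$ from Lemma~\ref{lem:sep} for $\F$ and $\varepsilon$. A \emph{reducible pocket} is a connected reducible set of at most $C$ vertices, each of degree at most $C$.

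\begin{lemma}\label{lem:pockets}
In every $G\in\F$, at least $\varepsilon v(G)$ vertices lie in reducible pockets.
\end{lemma}

\begin{proof}
Otherwise, add all such vertices to the set given by Lemma~\ref{lem:sep}. The resulting set $X$ has fewer than $v(G)/c_0$ vertices, so by Theorem~\ref{thm:linear} some reducible set $H$ avoids it. Every component of $G[H]$ is reducible, and so is a reducible pocket avoiding $X$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $n=v(G)$ and $G_1=G$. Let $U_i$ be the union of the reducible pockets of $G_i$, and put $G_{i+1}=G_i-U_i$. By inspecting its ball of radius $C$ in $G_i$, a vertex $v$ decides whether it lies in $U_i$, and if so chooses a reducible pocket $H_v$ containing it. By Lemma~\ref{lem:pockets}, no vertices remain after $O(\log n)$ levels.

Say that $u,v\in U_i$ \emph{conflict} if $H_u$ and $H_v$ intersect or are adjacent. They are then joined by a path of at most $2C$ vertices, all of degree at most $C$ in $G_i$. So the conflict graph has bounded degree, and one round on it can be simulated in $O(1)$ rounds. Linial's algorithm~\cite{Lin} partitions it into $O(1)$ independent sets in $O(\log^*n)$ rounds. We run it on all levels simultaneously.

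Now process the levels in reverse order, and within a level process the independent sets one at a time. For all $v$ in the current set in parallel, erase any colours on $H_v$, and colour $H_v$ compatibly with its coloured neighbours in $G_i$. This is possible by (R2) for ordinary colouring, and by (R1) for list colouring. These pockets are disjoint and non-adjacent, so the partial colouring stays proper. After level $i$ all of $G_i$ is coloured, and each level takes $O(1)$ rounds.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The radius in Corollary~\ref{cor:main} has the right order for $t\ge3$. Indeed, there are $n$-vertex graphs of girth $\Omega(\log n)$ whose chromatic number exceeds any fixed bound~\cite{Erd}. The number of rounds in Theorem~\ref{thm:alg} has the right order whenever $\F$ contains all trees, since colouring trees with a bounded number of colours takes $\Omega(\log n)$ rounds~\cite{Lin}.

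A $K_t$-minor-free graph is locally so for every radius. Hence the two bounds in Corollary~\ref{cor:main} cannot go below $g(t)$ and $h(t)$. Moreover, \cite{MPT} constructs $n$-vertex graphs that are $\Omega(n)$-locally-$K_t$-minor-free and need $t$ colours. So $g(t)+1$ colours are needed whenever $t\ge3$ and $g(t)=t-1$, in particular for $3\le t\le6$.

The best absolute constant for ordinary colouring therefore lies between $1$ and $10$. We leave open whether it is $1$. That would show that Conjecture~\ref{conj:local} holds for every $t$ for which Hadwiger's Conjecture does. We also leave open whether $h(t)+O(1)$ colours suffice for lists, where our renaming argument does not apply.

\end{document}
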